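\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{On the largest sum-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many subsets of $\{1,\dots,n\}$ can be chosen so that the intersection of any two contains a solution of $x+y=z$? The sets containing both $1$ and $2$ make up a quarter of all subsets and have this property. Berger and Mani conjectured that a quarter is the maximum, and proved an upper bound of $0.32$. We prove their conjecture for every $n\ge 2$ and determine all extremal families. The result follows from an inequality for pairs of families whose intersections avoid a set system built along a ternary tree.
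\end{abstract}

\section{Introduction}

For a finite set $X$ we write $2^X$ for its power set, and $\mu(\cF)=|\cF|/2^{|X|}$ for the density of a family $\cF\subset 2^X$. Put $[n]=\{1,\dots,n\}$. A family is \emph{increasing} if it is closed under taking supersets. It \emph{depends only on} $L\subset X$ if membership of a set $A$ is determined by $A\cap L$. A set of integers \emph{contains a sum} if it has elements $x,y,z$ with $x+y=z$, where $x=y$ is allowed. Otherwise it is \emph{sum-free}.

\begin{definition}
A family $\cF\subset 2^{[n]}$ is sum-intersecting if $A\cap B$ contains a sum for all $A,B\in\cF$.
\end{definition}

The study of families whose intersections must contain a prescribed structure goes back to Simonovits and S\'os. They conjectured that a family of graphs on a fixed vertex set, any two of which share a triangle, has density at most $1/8$. Chung, Graham, Frankl and Shearer \cite{CGFS} obtained the bound $1/4$, and Ellis, Filmus and Friedgut \cite{EFF} proved the conjecture. Less is known about additive structures in the integers. For example, Gillott \cite{Gillott} showed only recently that the density is bounded away from $1/2$ when all intersections contain a $4$-term arithmetic progression.

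For sums, the sets containing a fixed pair $\{x,2x\}$ give a family of density $1/4$. Berger and Mani \cite{BM} proposed that this cannot be improved.

\begin{conjecture}[Berger and Mani]\label{conj_BM}
Every sum-intersecting family $\cF\subset 2^{[n]}$ satisfies $|\cF|\le 2^{n-2}$.
\end{conjecture}

In the same paper they proved $|\cF|\le 0.32\cdot 2^n$, which to our knowledge is the best previous bound. We prove the conjecture, together with uniqueness.

\begin{theorem}\label{thm_sum}
Let $n\ge 2$ and let $\cF\subset 2^{[n]}$ be sum-intersecting. Then
$$|\cF|\le 2^{n-2}.$$
Equality holds if and only if $\cF=\{A\subset[n]: \{x,2x\}\subset A\}$ for some integer $1\le x\le n/2$.
\end{theorem}

The bound would be easy if $[n]$ had a partition into three sum-free sets $V_1,V_2,V_3$. Indeed, $\cF$ would then contain at most one of the four sets $A$ and $A\,\triangle\,([n]\setminus V_j)$, $j\in[3]$, and these quadruples partition $2^{[n]}$. By Schur's theorem there is no such partition when $n$ is large. What does exist is a partition into three parts that is made one layer at a time, each step depending on the parts selected before. The following definition captures this.

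\begin{definition}\label{def_ternary}
Let $L_1,\dots,L_d$ be disjoint finite sets, called layers. For $d=0$, the only ternary system is $\{\emptyset\}$. For $d\ge1$, a ternary system on $(L_1,\dots,L_d)$ is a family of the form
$$\cS=\{R\cup S:~j\in[3],~R\subset V_j,~S\in\cS_j\},$$
where $L_1=V_1\sqcup V_2\sqcup V_3$ and $\cS_1,\cS_2,\cS_3$ are ternary systems on $(L_2,\dots,L_d)$. Layers and parts may be empty.
\end{definition}

Note that ternary systems are closed under taking subsets. We say that a pair $(\cA,\cB)$ of families of subsets of $L_1\cup\dots\cup L_d$ \emph{avoids} $\cS$ if $A\cap B\notin\cS$ for all $A\in\cA$ and $B\in\cB$.

\begin{theorem}\label{thm_ternary}
Suppose that $(\cA,\cB)$ avoids a ternary system, $\cA\subset\cB$, and $\mu(\cA)\ge 1/16$. Then
\begin{equation}\label{eq_main}
5\mu(\cA)+2\mu(\cB)\le\frac74.
\end{equation}
If equality holds, then $\cA=\cB$ and this family depends only on one layer.
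\end{theorem}

For $\cA=\cB$ this gives $\mu(\cA)\le 1/4$, and the second family is needed for the induction. Some lower bound on $\mu(\cA)$ is necessary, since $\cA$ could be empty while $\cB$ is the whole power set.

We prove Theorem \ref{thm_ternary} in Section \ref{sec_main}. In Section \ref{sec_int} we deduce Theorem \ref{thm_sum}, by arranging the sum-free sets of Erd\H{o}s \cite{Erdos} into a ternary system. Section \ref{sec_cr} contains two extensions and some open problems.

\section{Proof of Theorem \ref{thm_ternary}}\label{sec_main}

Throughout this section we put
$$g(t)=\frac{1-t}{1+5t}\qquad(0\le t\le1).$$
The function $g$ is a decreasing and strictly convex involution of $[0,1]$. The inequality $b\le g(a)$ is equivalent to $a+b+5ab\le1$, so it is symmetric in $a$ and $b$. We first show that $\mu(\cB)\le g(\mu(\cA))$ for every pair avoiding a ternary system. This weaker estimate will then allow us to reduce the first layer to eight sets by a continuous deformation.

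Our first lemma is a non-sharp vertex-isoperimetric inequality for three-dimensional Hamming graphs. The general isoperimetric problem was studied by Harper \cite{Harper}.

\begin{lemma}\label{lem_three}
Let $C$ and $D$ be subsets of a product of three finite probability spaces. If every point of $C$ differs from every point of $D$ in at least two coordinates, then $\PP(D)\le g(\PP(C))$.
\end{lemma}

\begin{proof}
Write $c=\PP(C)$ and $\delta=\PP(D)$. Both are linear functions of the measure on the first factor. Among the measures on this factor that keep $c$ fixed, $\delta$ is maximized by one supported on at most two points. Treating the three factors in turn, we may assume that $C,D\subset\{0,1\}^3$. The statement is clear if one of the sets is empty.

Suppose that one of them, say $D$, is a single point, whose coordinates have probabilities $q_1,q_2,q_3$. Put $q=\delta^{1/3}$. The set $C$ misses this point and its three neighbours, so the AM--GM inequality gives
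$$1-c\ge q_1q_2+q_1q_3+q_2q_3-2q_1q_2q_3\ge 3q^2-2q^3.$$
Hence $c\le(1-q)^2(1+2q)$, and
$$1-\delta-c(1+5\delta)\ge q^2(1-q)\bigl(3-5q(1-q)(1+2q)\bigr).$$
This is nonnegative, because $q(1-q)+2q^2(1-q)\le\frac14+\frac8{27}<\frac35$.

Now suppose that both sets have at least two points. Two points of $C$ cannot be antipodal, since their closed neighbourhoods would cover the cube. Up to symmetry, $C$ therefore contains $\{000,001\}$ or $\{000,011\}$. This forces
$$C=\{000,001\},~D=\{110,111\}\qquad\text{or}\qquad C=\{000,011\},~D=\{101,110\}.$$
In both cases $c=uv$ and $\delta=(1-u)(1-v)$ for some $u,v\in[0,1]$. As $\sqrt{c\delta}\le 1/4$, we get
$$1-c-\delta=u(1-v)+v(1-u)\ge2\sqrt{c\delta}\ge 8c\delta,$$
which is more than required.
\end{proof}

Let $\cS$ be as in Definition \ref{def_ternary} with $d\ge1$, and let $(\cA,\cB)$ avoid $\cS$. Put $W=L_2\cup\dots\cup L_d$. For $Y\subset L_1$ define the section
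$$\cA(Y)=\{Z\subset W: Y\cup Z\in\cA\},$$
and define $\cB(Y)$ in the same way. Densities of sections are taken in $2^W$. Clearly,
\begin{equation}\label{eq_section}
(\cA(Y),\cB(Y'))\text{ avoids }\cS_j\quad\text{whenever }Y\cap Y'\subset V_j.
\end{equation}

A \emph{weighting} is a triple $\nu=(\nu_1,\nu_2,\nu_3)$, where $\nu_j$ is a probability measure on $2^{V_j}$ that is invariant under $R\mapsto V_j\setminus R$. Choose $Y\subset L_1$ at random so that the sets $Y\cap V_j$ are independent with laws $\nu_j$, and set
$$a(\nu)=\EE\,\mu(\cA(Y)),\qquad b(\nu)=\EE\,\mu(\cB(Y)).$$
For the uniform weighting these numbers are $\mu(\cA)$ and $\mu(\cB)$.

The next lemma does not assume $\cA\subset\cB$. Its proof uses the familiar device of tensorizing through a two-point inequality, as in Bobkov's work \cite{Bobkov}.

\begin{lemma}\label{lem_weak}
If $(\cA,\cB)$ avoids a ternary system, then $\mu(\cB)\le g(\mu(\cA))$. For $d\ge1$ we have, more generally, $b(\nu)\le g(a(\nu))$ for every weighting $\nu$.
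\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, one of the families is empty. Let $d\ge1$, and view $2^{L_1}$ as the product of the three spaces $(2^{V_j},\nu_j)$. Put $\alpha(Y)=\mu(\cA(Y))$. Let $\alpha^*(Y)$ be the maximum of $\alpha(Y')$ over all $Y'$ that differ from $Y$ in at most one of the three coordinates.

By \eqref{eq_section} and the induction hypothesis, $\mu(\cB(L_1\setminus Y))\le g(\alpha^*(Y))$. Moreover, $L_1\setminus Y$ has the same law as $Y$. Lemma \ref{lem_three} applies to the sets $\{\alpha>t\}$ and $\{\alpha^*\le t\}$, so
\begin{equation}\label{eq_layercake}
b(\nu)\le\EE\,g(\alpha^*)=\int_0^1|g'(t)|\,\PP(\alpha^*\le t)\,dt\le\int_0^1|g'(t)|\,g(\PP(\alpha>t))\,dt.
\end{equation}

The last integral is a convex function of the law of $\alpha$. Consider all laws on the finite range of $\alpha$ that have mean $m=a(\nu)$. They form a polytope whose vertices are supported on at most two points, and it is enough to bound the integral by $g(m)$ at these vertices.

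For a point mass the integral equals $g(m)$. For a law with values $s<t$, taken with probabilities $1-p$ and $p$, it equals $g(t)+(g(s)-g(t))g(p)$. Here $m=s+p(t-s)\le s+p$, and therefore
$$\frac{g(m)-g(t)}{g(s)-g(t)}=(1-p)\,\frac{1+5s}{1+5m}\ge\frac{1-p}{1+5p}=g(p).$$
Thus the right-hand side of \eqref{eq_layercake} is at most $g(m)$.
\end{proof}

We also need a finite inequality. Put $\varphi(0)=0$, $\varphi(1)=2$ and $\varphi(2)=7$. With $(w_1,w_2,w_3,w_4)=(1,2,2,3)$, define
\begin{equation}\label{eq_Phi}
\Phi(\sigma)=\sum_{k=1}^4w_k\bigl(5\cdot\mathbf 1_{\{\sigma\ge4+k\}}+2\cdot\mathbf 1_{\{\sigma\ge5-k\}}\bigr).
\end{equation}
The values $\Phi(0),\dots,\Phi(8)$ are $0,6,10,14,16,21,31,41,56$.

\begin{lemma}\label{lem_finite}
Let $f_I\in\{0,1,2\}$ for $I\subset[3]$, with $f_I\le f_J$ whenever $I\subset J$. Put $\sigma_j=\sum_{I\ni j}f_I$. Then
$$\sum_{I\subset[3]}\varphi(f_I)\le\frac13\sum_{j=1}^3\Phi(\sigma_j).$$
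\end{lemma}

\begin{proof}
For $\{j,k,l\}=[3]$, set
$$\rho_j=\varphi(f_{[3]})+\tfrac32\bigl(\varphi(f_{\{j,k\}})+\varphi(f_{\{j,l\}})\bigr)+3\varphi(f_{\{j\}})+\varphi(f_\emptyset).$$
Then $\sum_j\rho_j=3\sum_I\varphi(f_I)$, so we must show that $\sum_j(\Phi(\sigma_j)-\rho_j)\ge0$.

The \emph{pattern} of $j$ is the list of the four values $f_I$ with $j\in I$, in non-increasing order. It starts with $f_{[3]}$ and ends with $f_{\{j\}}$. Using $f_\emptyset\le f_{\{j\}}$, we obtain the following bounds for the fifteen possible patterns.
$$\begin{array}{c|cccccccc}
\text{pattern}&0000&1000&1100&2000&1110&2100&1111&2110\\ \hline
\rho_j\le&0&2&5&7&8&10&16&13\\
\Phi(\sigma_j)&0&6&10&10&14&14&16&16
\end{array}$$
$$\begin{array}{c|ccccccc}
\text{pattern}&2200&2111&2210&2211&2220&2221&2222\\ \hline
\rho_j\le&17.5&21&20.5&28.5&28&36&56\\
\Phi(\sigma_j)&16&21&21&31&31&41&56
\end{array}$$

Only the pattern $2200$ makes a negative contribution, namely $-3/2$. If it occurs, then $f_\emptyset=0$, and the values on the three $2$-sets are $2$, $0$ and some $c$.
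\begin{itemize}
\item If $c=0$, two indices have pattern $2200$. The third has pattern $2000$ and contributes $3$.
\item If $c=1$, exactly one index has pattern $2200$. Another has pattern $2100$ and contributes $4$.
\item If $c=2$, two indices have pattern $2200$. The third has pattern $2220$, $2221$ or $2222$. Since $f_\emptyset=0$, its value $\rho_j$ is $28$, $34$ or $49$ respectively, so it contributes at least $3$.
\end{itemize}
In each case the total is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ternary}]
We use induction on $d$. For $d=0$ the family $\cA$ must be empty, so there is nothing to prove. Let $d\ge1$. Replacing $\cA$ and $\cB$ by the increasing families they generate preserves the hypotheses. It strictly increases the left-hand side of \eqref{eq_main} unless both families were increasing already. We therefore assume that they are increasing.

The convex function $5t+2g(t)$ takes the values $195/112$ at $t=1/16$ and $115/66$ at $t=1/6$. Both are smaller than $7/4$, so
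\begin{equation}\label{eq_barrier}
5t+2g(t)<\frac74\qquad\text{for }\frac1{16}\le t\le\frac16.
\end{equation}
Note that $g(1/16)=5/7$. The induction hypothesis has the following consequence.
\begin{itemize}
\item[($*$)] If $\cP\subset\cQ\subset2^W$, the pair $(\cP,\cQ)$ avoids some $\cS_j$, and $\mu(\cQ)\le5/7$, then $5\mu(\cP)+2\mu(\cQ)\le7/4$, with equality only if $\cP=\cQ$.
\end{itemize}
Indeed, when $\mu(\cP)<1/16$ the left-hand side is less than $195/112$.

Put $H(\nu)=5a(\nu)+2b(\nu)$. The weightings form a product of three simplices, and $H$ is affine in each $\nu_j$ separately. At a vertex of this product, each $\nu_j$ is uniform on a complementary pair $\{R_j,V_j\setminus R_j\}$. Thus a vertex gives equal weights to the eight sets
$$Y_I=\bigcup_{j\in I}R_j\cup\bigcup_{j\in[3]\setminus I}(V_j\setminus R_j),\qquad I\subset[3].$$
These sets are counted with multiplicity if some $V_j$ is empty.

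\begin{claim}\label{claim_vertex}
If $\nu$ is a vertex and $a(\nu)>1/6$, then $H(\nu)\le7/4$. In case of equality, one of the following holds.
\begin{itemize}
\item[(i)] The sixteen families $\cA(Y_I)$, $\cB(Y_I)$ coincide, and have density $1/4$.
\item[(ii)] For every $I$ we have $\cA(Y_I)=\cB(Y_I)\in\{\emptyset,2^W\}$, and $2^W$ occurs.
\end{itemize}
\end{claim}

To prove the claim, define $f_I:2^W\to\{0,1,2\}$ by $f_I=\mathbf 1_{\cA(Y_I)}+\mathbf 1_{\cB(Y_I)}$. For a uniformly random $Z\subset W$,
\begin{equation}\label{eq_H}
8H(\nu)=\EE\sum_{I\subset[3]}\varphi(f_I(Z)).
\end{equation}
By \eqref{eq_section}, for each $j\in[3]$ we have
\begin{equation}\label{eq_pair}
f_I(Z)+f_J(Z')\le2\quad\text{whenever }I\triangle J\supset[3]\setminus\{j\}\text{ and }Z\cap Z'\in\cS_j.
\end{equation}

We now apply the standard compressions (see Kleitman \cite{Kleitman}). For $i=1,2,3$ in turn, and for all $I\not\ni i$, replace $f_I$ and $f_{I\cup\{i\}}$ by their pointwise minimum and maximum, respectively.

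Each step preserves \eqref{eq_pair}. This is immediate for $i=j$. For $i\ne j$, the element $i$ lies in exactly one of $I$ and $J$, so the new sum consists of one maximum and one minimum. It is therefore bounded by one of the old sums for $(I,J)$ and for $(I\triangle\{i\},J\triangle\{i\})$.

Each step also preserves the monotonicity obtained in earlier steps. So at the end $f_I\le f_J$ whenever $I\subset J$. For each $Z$ the eight values have only been permuted, so \eqref{eq_H} still holds. From now on $f_I$ denotes the compressed functions. Put
$$a_I=\PP(f_I(Z)=2),\qquad b_I=\PP(f_I(Z)\ge1).$$
Then $a_I\le b_I$ and $\sum_Ia_I=8a(\nu)>4/3$.

\medskip
\noindent\textbf{Case 1: $b_{[3]}\le5/7$.} Let $\sigma_j=\sum_{I\ni j}f_I$. Pair each $I\ni j$ with $J=([3]\setminus I)\cup\{j\}$ and add the four inequalities \eqref{eq_pair}. This gives
$$\sigma_j(Z)+\sigma_j(Z')\le8\qquad\text{whenever }Z\cap Z'\in\cS_j.$$
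Hence, for $1\le k\le4$, the families
$$\cP_{j,k}=\{Z:\sigma_j(Z)\ge4+k\},\qquad\cQ_{j,k}=\{Z:\sigma_j(Z)\ge5-k\}$$
form a pair that avoids $\cS_j$. We have $\cP_{j,k}\subset\cQ_{j,k}$, and $\mu(\cQ_{j,k})\le b_{[3]}\le5/7$ by monotonicity. By \eqref{eq_H}, Lemma \ref{lem_finite}, \eqref{eq_Phi} and ($*$),
$$8H(\nu)\le\frac13\sum_{j=1}^3\sum_{k=1}^4w_k\bigl(5\mu(\cP_{j,k})+2\mu(\cQ_{j,k})\bigr)\le8\cdot\frac74.$$

If equality holds, then $\cP_{j,4}=\cQ_{j,4}$ for all $j$, so each $\sigma_j$ takes only the values $0$ and $8$. Thus for every $Z$, either all $f_I(Z)$ vanish, or $f_I(Z)=2$ for all $I\ne\emptyset$. In the second case, equality in Lemma \ref{lem_finite} forces $f_\emptyset(Z)=2$ as well. The eight functions therefore coincide and take values in $\{0,2\}$. The same was true before the compressions, and we obtain (i).

\medskip
\noindent\textbf{Case 2: $b_{[3]}>5/7$.} Write $x=a_{[3]}$ and $y=b_{[3]}$. By \eqref{eq_pair} and Lemma \ref{lem_weak},
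\begin{align}
a_I&\le g(y)\quad\text{and}\quad b_I\le g(x)&&\text{if }|I|\le1,\label{eq_small}\\
a_I&\le g(b_J)&&\text{if }|I|=|J|=2\text{ and }I\ne J.\label{eq_middle}
\end{align}
Split $8H(\nu)=\sum_I(5a_I+2b_I)$ as $T_1+T_2$, where $T_2$ consists of the three terms with $|I|=2$. We show that both parts are at most $7$.

Since $g(y)<1/16$, we have $4/3<\sum_Ia_I<4x+1/4$, and so $x>1/4$. By \eqref{eq_small},
$$T_1\le5x+8g(x)+2y+20g(y).$$
The right-hand side is convex on the quadrilateral given by $1/4\le x\le y$ and $5/7\le y\le1$. At the corners $(\frac14,\frac57)$, $(\frac14,1)$, $(\frac57,\frac57)$ and $(1,1)$, its values are $\frac{277}{42}$, $\frac{71}{12}$, $\frac{27}4$ and $7$. Hence $T_1\le7$. Equality requires $x=1$, and then $b_I=0$ for $|I|\le1$.

For $T_2$, choose a $2$-set $I$ for which $v=b_I$ is largest. If $v\le1/3$, then $T_2\le21v\le7$. Equality is impossible here, by \eqref{eq_middle} and $g(1/3)=1/4$.

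Suppose that $v>1/3$, so that $g(v)<v$. Put $u=\max\{a_I,g(v)\}\in[g(v),v]$. For each of the other two $2$-sets $J$, \eqref{eq_middle} gives $a_J\le g(v)$ and $b_J\le\min\{v,g(a_I)\}=g(u)$. By convexity in $u$,
\begin{align*}
T_2&\le5u+4g(u)+2v+10g(v)\\
&\le\max\{6v+15g(v),~7v+14g(v)\}=7v+14g(v).
\end{align*}
The last expression is convex in $v$. It equals $35/6$ at $v=1/3$ and $7$ at $v=1$. Hence $T_2\le7$. Equality requires $u=v=1$, that is, $a_I=1$ and $b_J=0$ for the other two $2$-sets.

Thus $8H(\nu)\le14$. If equality holds, two of the compressed functions are identically $2$ and the other six vanish. The original eight functions then take values in $\{0,2\}$ and have constant sum $4$. Each of them is increasing in $Z$, so each is constant. This gives (ii), and the claim is proved.

\medskip
Next we show that
\begin{equation}\label{eq_all}
H(\nu)\le\frac74\quad\text{for every weighting $\nu$ with }a(\nu)>\frac16.
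\end{equation}
Suppose that $\nu$ is a counterexample. Keeping $\nu_2$ and $\nu_3$ fixed, move $\nu_1$ along a segment to a vertex of its simplex at which $H$ is largest. Then do the same with $\nu_2$, and finally with $\nu_3$. Along this path $H$ never decreases, so it stays above $7/4$. By Lemma \ref{lem_weak} and \eqref{eq_barrier}, the continuous function $a$ never takes the value $1/6$ on the path. We therefore arrive at a vertex with $a>1/6$ and $H>7/4$, contrary to Claim \ref{claim_vertex}.

Inequality \eqref{eq_main} now follows by considering the uniform weighting. We use \eqref{eq_all} if $\mu(\cA)>1/6$, and Lemma \ref{lem_weak} together with \eqref{eq_barrier} otherwise.

Finally, suppose that equality holds in \eqref{eq_main}. Then $\mu(\cA)>1/6$. By \eqref{eq_all}, the uniform weighting is a local maximum of $H$, and it lies in the relative interior of the product of simplices. In affine coordinates on the three simplices, $H$ has degree at most one in each variable. It is therefore harmonic, and the maximum principle gives $H\equiv7/4$. By connectedness, Lemma \ref{lem_weak} and \eqref{eq_barrier}, we have $a>1/6$ everywhere. So every vertex satisfies (i) or (ii), and in particular $\cA=\cB$.

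Consider two vertices that differ only in $\nu_j$, and suppose that the first satisfies (ii). One of its eight sets, say $Y$, has $\cA(Y)=2^W$. One of the eight sets of the second vertex, say $Y'$, satisfies $Y\cap Y'\subset V_j$. Then $\cA(Y')=\emptyset$ by \eqref{eq_section}, so the second vertex cannot satisfy (i). It follows that either all vertices satisfy (ii), or all satisfy (i).

In the first case $\cA$ depends only on $L_1$. In the second case, the vertex with $R_j=V_j$ for all $j$ shows that $\cA(\emptyset)=\cA(L_1)$. Since $\cA$ is increasing, all its sections equal a single family $\cG$ of density $1/4$. The pair $(\cG,\cG)$ avoids $\cS_1$, so by induction $\cG$ depends only on one layer. The same then holds for $\cA$.
\end{proof}

\section{The integer case}\label{sec_int}

Following Erd\H{o}s \cite{Erdos}, for a real number $\theta$ we put
$$S_\theta=\left\{x\in[n]:~x\theta\bmod1\in\left(\tfrac13,\tfrac23\right]\right\}.$$
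Modulo $1$, the sum of two points of this arc lies outside the arc. Thus $S_\theta$ is sum-free. Let $M_e$ be the set of those $x\in[n]$ that are divisible by $3^e$ but not by $3^{e+1}$.

\begin{lemma}\label{lem_embed}
For every integer $d\ge0$ and every real $\theta$, there is a ternary system on $(M_{d-1},\dots,M_0)$ each of whose members is contained in $S_{\theta'}$ for some $\theta'\in\theta+3^{-d}\ZZ$.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. For $d\ge1$ and $j\in[3]$, put
$$\theta_j=\theta+j/3^d,\qquad V_j=M_{d-1}\cap S_{\theta_j}.$$
If $x\in M_{d-1}$, then modulo $1$ the three numbers $x\theta_j$ are $x\theta$, $x\theta+1/3$ and $x\theta+2/3$ in some order. Exactly one of them lies in $(1/3,2/3]$. Hence $V_1,V_2,V_3$ partition $M_{d-1}$.

Let $\cS_j$ be the system given by induction for $d-1$ and $\theta_j$. Each $S\in\cS_j$ is contained in $S_{\theta'}$ for some $\theta'\in\theta_j+3^{-(d-1)}\ZZ$. For all $x\in M_{d-1}$ we have $x\theta'\equiv x\theta_j\pmod1$, and so $V_j\cup S\subset S_{\theta'}$. The system formed from the $V_j$ and the $\cS_j$ has the required property.
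\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sum}]
Choose $d$ with $3^d>n$. Lemma \ref{lem_embed} gives a ternary system $\cS$ whose layers partition $[n]$ and whose members are all sum-free. The pair $(\cF,\cF)$ avoids $\cS$. By Theorem \ref{thm_ternary}, either $\mu(\cF)<1/16$ or $7\mu(\cF)\le7/4$. This proves the bound, and the families in the statement clearly attain it.

Suppose that $\mu(\cF)=1/4$. Then $\cF$ is increasing, since it has maximum size. By Theorem \ref{thm_ternary} it depends only on one layer $M_e$. Thus $\cG=\cF\cap2^{M_e}$ is a sum-intersecting family of density $1/4$ in $2^{M_e}$. For $i=1,2$ put
$$P_i=\{x\in M_e:~x/3^e\equiv i\pmod3\},\qquad\cU_i=\{A\cap P_i: A\in\cG\}.$$
Both $P_1$ and $P_2$ are sum-free, so the intersection of any two members of $\cG$ meets both of them. Hence $\cU_1$ and $\cU_2$ are intersecting families, and each has density at most $1/2$. Since $\cG$ has density $1/4$, both densities equal $1/2$, and
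$$\cG=\{U_1\cup U_2:~U_1\in\cU_1,~U_2\in\cU_2\}.$$
In particular, $\cU_i$ contains exactly one set from each complementary pair in $P_i$.

Let $K_i$ be the union of the minimal members of $\cU_i$, which is nonempty. If $x$ lies in a minimal member $U$ of $\cU_i$, then $U\setminus\{x\}\notin\cU_i$. So its complement $(P_i\setminus U)\cup\{x\}$ belongs to $\cU_i$, and it meets $U$ exactly in $\{x\}$. Consequently, for all $x\in K_1$ and $y\in K_2$, the pair $\{x,y\}$ is the intersection of two members of $\cG$. It must contain a sum, which means that $y=2x$ or $x=2y$.

It follows that $|K_1|\le2$ and $|K_2|\le2$. An increasing intersecting family of density $1/2$ that depends on at most two elements consists of all sets containing one fixed element. Therefore $K_1=\{x\}$ and $K_2=\{y\}$, one of $x,y$ is twice the other, and $\cF$ consists of all sets containing both.
\end{proof}

\section{Concluding Remarks}\label{sec_cr}

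The bound in Theorem \ref{thm_sum} remains true when $[n]$ is replaced by any finite set $X$ of nonzero elements of a torsion-free abelian group. The subgroup generated by $X$ is free abelian of finite rank, so it has a homomorphism to $\ZZ$ that vanishes nowhere on $X$. One defines the sets $M_e$ and $S_\theta$ through this homomorphism, and the proof is unchanged.

The theorem also extends to the product measure $\mu_p$, in which each element is present with probability $p$. For a nontrivial increasing family, $\log\mu_p(\cF)/\log p$ is a non-increasing function of $p$ (see \cite[Chapter 2]{Grimmett}). Hence every sum-intersecting family satisfies $\mu_p(\cF)\le p^2$ for all $0<p\le1/2$, and this is sharp.

Our extremal families rely on the solutions $x+x=2x$. If these are excluded, it is natural to expect that fixing a triple is optimal.

\begin{conjecture}\label{conj_distinct}
Let $\cF\subset2^{[n]}$. If the intersection of any two members of $\cF$ contains three distinct integers $x,y,z$ with $x+y=z$, then $|\cF|\le2^{n-3}$.
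\end{conjecture}

This would imply the bound of Ellis, Filmus and Friedgut \cite{EFF}. To see this, label the vertices of a complete graph by integers whose positive differences are all distinct, and identify each edge with the difference of its labels. Every triangle then gives a sum with distinct terms. Theorem \ref{thm_sum} proves Conjecture \ref{conj_distinct} up to a factor of $2$.

Finally, suppose that all intersections must contain a solution of $x_1+\dots+x_k=y$, with repetitions allowed. The sets containing $\{1,k\}$ again give density $1/4$. Is this optimal for every $k\ge3$? The corresponding arcs have length only $1/(k+1)$, so they no longer produce a ternary system.

\end{document}
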